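\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}

\title[Ancient flows by small powers of curvature]{A short proof of the classification of ancient flows by sub-affine-critical powers of curvature in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Sun which classifies the closed convex ancient $\alpha$-curve shortening flows with $\alpha<\frac13$. The main tool is a one-sided \L ojasiewicz inequality with exponent $\frac12$. It holds at every shrinker, including the degenerate circles with $\alpha=\frac1{k^2-1}$, and it gives the uniqueness of the backward limit and exponential convergence at once. The classification then follows from a monotone quadratic form and invariance of domain.
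\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha>0$. Closed convex curves $\Gamma_t\subset\R^2$ with curvature $\kappa$ and inner unit normal $\mathbf N$ form an $\alpha$-curve shortening flow ($\alpha$-CSF) when their position vector solves
\begin{equation}\label{eq:flow}
\tfrac{\partial}{\partial t}\mathbf X=\kappa^\alpha\mathbf N .
\end{equation}
The flow is ancient when it is defined for all sufficiently negative $t$.

There are few ancient flows at and above the affine-critical power $\alpha=\frac13$ in the cases that are understood. For $\alpha=1$, Daskalopoulos-Hamilton-Sesum \cite{DHS} proved that the circles and the Angenent ovals are the only ones, and Bourni-Clutterbuck-Nguyen-Stancu-Wei-Wheeler \cite{Bourni} obtained the corresponding result for $\frac23<\alpha<1$. For $\alpha=\frac13$, Chen \cite{Chen} proved that there are only ellipses.

Below the critical power, every shrinker is the backward limit of a family of ancient flows. We give the precise form of the following result in Proposition \ref{prop:family}.

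\begin{theorem}[Choi-Sun \cite{CS1}]\label{thm:existence}
Let $k\ge3$ be the integer with $\frac1{k^2-1}\le\alpha<\frac1{(k-1)^2-1}$. Modulo rigid motions and dilations, the circle is the rescaled backward limit of a family of closed convex ancient $\alpha$-CSFs with $2k-5$ parameters. For $3\le m<k$, the $m$-fold symmetric shrinker is the rescaled backward limit of such a family with $2m-4$ parameters.
\end{theorem}

Our purpose is to give a simpler proof of the main theorem of \cite{CS2}, which says that this list is complete.

\begin{theorem}[Choi-Sun \cite{CS2}]\label{thm:main}
Let $0<\alpha<\frac13$. After a rigid motion, a translation in time and a parabolic dilation, every closed convex ancient $\alpha$-CSF is one of the flows of Theorem \ref{thm:existence}.
\end{theorem}

The proof in \cite{CS2} finds the backward limit up to rotation by means of the entropy point of Andrews-Guan-Ni \cite{AGN} and a strict ordering of the entropies of all shrinkers. It then obtains exponential convergence in two ways. At the circle with $\alpha=\frac1{k^2-1}$, it combines a Merle-Zaag dichotomy with an expansion of the dynamics of five Fourier coefficients. At the non-round shrinkers, it runs an Allard-Almgren iteration. Finally, it matches the flow with a member of the family one eigenspace at a time.

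None of these steps is needed here. The rescaled support function $u$ increases an explicit functional $F$, whose gradient we denote by $G$. Both terms of $F$ are positive, and this bounds $u$ from above and below in a few lines. The main observation is that
\begin{equation}\label{eq:intro}
F(u)-F(h)\le C\|G(u)\|_{L^2}^2
\end{equation}
holds near \emph{every} shrinker $h$. The left side is non-negative along an ancient flow coming out of $h$, so this one-sided bound forces exponential convergence. At a degenerate circle, we prove \eqref{eq:intro} by averaging $u$ over the rotations of order $k$. The required sign then comes from the fact that there is no $k$-fold symmetric shrinker for this value of $\alpha$.

We use no result of \cite{CS2}. Besides standard parabolic theory and invariance of domain, we quote the smoothness of convex flows \cite{A98}, Andrews' description of the shrinkers and their Jacobi fields \cite{A03}, and the construction of the families \cite{CS1}. These three are also inputs of \cite{CS2}. That paper contains a separate theorem on finite entropy flows with $\alpha>\frac13$, which we do not discuss.

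\medskip
\noindent\textbf{Related work}

Deducing convergence from a gradient inequality is the method of \L ojasiewicz and Simon \cite{Simon}, which Andrews \cite{A97} applied to curvature flows. It is remarked in \cite{CS2} that this method gives a unique backward limit but does not guarantee an exponential rate. The principle that slow convergence is governed by a sign on the kernel goes back to Adams-Simon \cite{AS}; see Choi-Hung \cite{CH} for ancient solutions. Functionals like $F$ are familiar from the $L_p$ Minkowski problem \cite{CW}. Lemma \ref{lem:C0} is an elementary planar relative of \cite[Proposition 2.7]{AGN}, and the Harnack inequality is used for the lower curvature bound in \cite{CS2} as well. Lemma \ref{lem:sym} belongs to a known family of interpolation inequalities on the circle (see \cite{DELL} for other exponents), and we claim no novelty for it. Determining an ancient solution by its unstable projection is the idea of the unstable manifold theorem \cite[Chapter 9]{Lunardi}, which underlies the classifications of Choi-Mantoulidis \cite{CM} and Huang \cite{Huang}.

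\medskip
\noindent\textbf{Outline of the paper}

In Section \ref{sec:tangent}, we introduce $F$ and prove that the rescaled flow is precompact as $\tau\to-\infty$. In Section \ref{sec:fast}, we prove \eqref{eq:intro} and deduce exponential convergence. In Section \ref{sec:class}, we complete the proof of Theorem \ref{thm:main}.

\section{Tangent flows at infinity}\label{sec:tangent}

\subsection{Preliminary}
From now on $0<\alpha<\frac13$, and
\[
q:=\tfrac1\alpha-1>2 .
\]
A prime denotes $\partial_\theta$. We write $\fint$ for the average over $\Sone=\R/2\pi\mathbb Z$, and $\|f\|^2=\fint f^2$. Positive constants $c,C$ may depend on $\alpha$ and on the flow or shrinker under consideration, but never on time.

Let $\Gamma_t$ be a closed convex ancient $\alpha$-CSF. Since $\alpha\le1$, it is smooth and has positive curvature \cite{A98}. We translate in space and time so that the flow exists for $t\le0$ and the origin lies strictly inside $\Gamma_0$. Let $\nu(\theta)=(\cos\theta,\sin\theta)$. The \textbf{support function} $U(\theta,t)=\max_{x\in\Gamma_t}x\cdot\nu(\theta)$ satisfies $U''+U=\kappa^{-1}$ and
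\begin{equation}\label{eq:U}
U_t=-(U''+U)^{-\alpha}.
\end{equation}
In particular, $U>0$ for $t\le0$. We define the \textbf{rescaled flow} by
\begin{equation}\label{eq:rescale}
u(\theta,\tau)=e^\tau U(\theta,t),\qquad t=-\tfrac1{1+\alpha}e^{-(1+\alpha)\tau}.
\end{equation}
It solves
\begin{equation}\label{eq:u}
u_\tau=u-r^{-\alpha},\qquad r:=u''+u .
\end{equation}
The parabolic dilation $\Gamma_t\mapsto\lambda\Gamma_{\lambda^{-1-\alpha}t}$ corresponds to the shift $\tau\mapsto\tau+\log\lambda$.

For positive functions $u$ on $\Sone$, we set
\begin{gather*}
A(u)=\fint (u^2-u'^2),\qquad B(u)=\fint u^{-q},\\
F(u)=\tfrac12A(u)+\tfrac1qB(u),\qquad G(u)=u''+u-u^{-1/\alpha}.
\end{gather*}
The first variation of $F$ at $u$ in the direction $w$ is $\fint G(u)w$. If $u$ is a support function, then $\pi A(u)$ is the enclosed area. Applying the mean value theorem to $x\mapsto x^{-\alpha}$, we can write \eqref{eq:u} as $u_\tau=bG(u)$, where $b=\alpha\zeta^{-1-\alpha}$ for some $\zeta$ between $r$ and $u^{-1/\alpha}$. Hence
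\begin{equation}\label{eq:mono}
\tfrac{d}{d\tau}F(u)=\fint b\,G(u)^2\ge0 .
\end{equation}

A \textbf{shrinker} is a positive smooth function $h$ on $\Sone$ with $G(h)=0$. It is the support function of a closed convex curve which shrinks homothetically.

\begin{theorem}[Andrews \cite{A03}]\label{thm:andrews}
A shrinker is either the constant $1$, or it has least period $2\pi/m$ for an integer $3\le m<\sqrt{1+1/\alpha}$. For each such $m$ there is exactly one shrinker up to rotation.
\end{theorem}

The linearization of \eqref{eq:u} at a shrinker $h$ is
\[
\cL w=\alpha h^{1+\frac1\alpha}(w''+w)+w .
\]
It is self-adjoint for the inner product $(f,g)_h=\fint fg\,h^{-1-\frac1\alpha}$, whose norm $\|\cdot\|_h$ is equivalent to $\|\cdot\|$. We call $\mu$ an eigenvalue if $\cL\varphi=\mu\varphi$ for some $\varphi\ne0$. We say that $h$ is \textbf{resonant} if $h\equiv1$ and $\alpha=\frac1{k^2-1}$ for an integer $k\ge3$.

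\begin{proposition}[kernel]\label{prop:kernel}
If $h$ is resonant, then $\ker\cL=\operatorname{span}\{\cos k\theta,\sin k\theta\}$. Otherwise, $\ker\cL=\R h'$.
\end{proposition}

For $h\equiv1$ this is clear from Fourier series. For non-constant $h$ it is \cite[Lemma 7.3]{A03}; see also \cite[Proposition 2.2]{CS1}.

\subsection{Backward compactness}
In this subsection, we prove the following.

\begin{theorem}[backward limits]\label{thm:compact}
The limit $F_\infty=\lim_{\tau\to-\infty}F(u(\cdot,\tau))$ exists, and every sequence $\tau_i\to-\infty$ has a subsequence along which $u(\cdot,\tau_i)$ converges smoothly to a shrinker $h$ with $F(h)=F_\infty$. Moreover, for $\tau\le0$,
\begin{equation}\label{eq:diss}
\tfrac d{d\tau}F(u)\ge c\|G(u)\|^2,\qquad \|u_\tau\|\le C\|G(u)\| .
\end{equation}
\end{theorem}

\begin{lemma}[$C^0$ estimates]\label{lem:C0}
We have $c\le u\le C$ for $\tau\le0$.
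\end{lemma}

\begin{proof}
Since $A(u)$ and $B(u)$ are positive, \eqref{eq:mono} shows that both are bounded for $\tau\le0$. Fix $\tau\le0$, and let $m=\min u$ and $M=\max u$. The enclosed region contains the disc of radius $m$ about the origin and a point at distance $M$ from the origin. So it contains a triangle with base $2m$ and height $M$, and
\[
\pi A(u)\ge mM .
\]
Next, $u^2+u'^2$ is the squared length of the position vector, so $|u'|\le M$. Thus $u\le2m$ on an arc of length $2m/M$, and
\[
\pi B(u)\ge(2m)^{-q}\,m/M .
\]
Multiplying the two inequalities gives $m^{2-q}\le C$. Since $q>2$, we obtain $m\ge c$, and then $M\le\pi A(u)/m\le C$.
\end{proof}

\begin{lemma}[curvature estimates]\label{lem:curv}
We have $c\le r\le C$ for $\tau\le0$, and every derivative of $u$ is bounded on $\Sone\times(-\infty,0]$.
\end{lemma}

\begin{proof}
We first recall why $U$ is concave in $t$, which is the Harnack inequality of \cite{A94} for ancient flows. The speed $V=-U_t$ satisfies $V_t=\alpha V^{1+1/\alpha}(V''+V)$. Hence $Z=V_t/V$ satisfies
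\[
Z_t=\alpha V^{1/\alpha}(VZ''+2V'Z')+\left(1+\tfrac1\alpha\right)Z^2 .
\]
The maximum principle gives $Z(\cdot,t)\ge-\frac{\alpha}{(1+\alpha)(t-s)}$ for all $s<t$. Letting $s\to-\infty$, we get $U_{tt}=-VZ\le0$.

By Lemma \ref{lem:C0}, $U$ is comparable to $|t|^{1/(1+\alpha)}$ for $t\le-\frac1{1+\alpha}$. So there is $\Lambda>1$ with $U(\theta,\Lambda t)\ge2U(\theta,t)$ for these $t$. Concavity and $U(\theta,0)>0$ now yield
\[
\frac{U(\theta,t)}{\Lambda-1}\le\frac{U(\theta,\Lambda t)-U(\theta,t)}{\Lambda-1}\le|t|\,V(\theta,t)\le U(\theta,t)-U(\theta,0)\le U(\theta,t).
\]
Since $|t|V/U=r^{-\alpha}/((1+\alpha)u)$, this proves $c\le r\le C$.

Consequently, $f=r^{-\alpha}$ is a bounded solution of the uniformly parabolic equation
\[
f_\tau=\alpha f^{1+1/\alpha}(f''+f)-\alpha f .
\]
The interior Krylov-Safonov and Schauder estimates on time intervals of unit length bound all derivatives of $f$. The identities $u''=f^{-1/\alpha}-u$ and $u_\tau=u-f$ then bound all derivatives of $u$.
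\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The two lemmas give $c\le b\le C$ in \eqref{eq:mono}, which proves \eqref{eq:diss}. As $F(u)$ is positive and non-decreasing, $F_\infty$ exists and $\int_{-\infty}^0\|G(u)\|^2d\tau<\infty$. The integrand has bounded derivative, so it tends to $0$ as $\tau\to-\infty$. The Arzel\`a-Ascoli theorem completes the proof.
\end{proof}

\section{Fast convergence to a shrinker}\label{sec:fast}

The goal of this section is the following theorem.

\begin{theorem}[fast convergence]\label{thm:fast}
There are a shrinker $h$ and $\delta>0$ such that, as $\tau\to-\infty$, $u(\cdot,\tau)$ converges smoothly to $h$ and $\|u(\cdot,\tau)-h\|=O(e^{\delta\tau})$.
\end{theorem}

We derive it from a static inequality. Until the proof of Theorem \ref{thm:fast}, the letter $u$ stands for an arbitrary function in $C^2(\Sone)$.

\begin{proposition}[one-sided gradient inequality]\label{prop:gradient}
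For every shrinker $h$ there are $\varepsilon,C>0$ such that
\[
F(u)-F(h)\le C\|G(u)\|^2\qquad\text{whenever }\|u-h\|_{C^2}\le\varepsilon .
\]
\end{proposition}

\begin{lemma}[local estimates]\label{lem:local}
For every shrinker $h$ there are $\varepsilon_1,C>0$ with the following property. If $u,g\in C^2(\Sone)$ satisfy $|u-h|\le\varepsilon_1$ and $|g-h|\le\varepsilon_1$, then
\begin{gather}
F(u)\le F(g)+\|G(g)\|\,\|u-g\|+C\|u-g\|^2,\label{eq:taylor}\\
\|G(u)-G(g)\|\le C\|u-g\|_{H^2}.\label{eq:lip}
\end{gather}
If in addition $u-g$ is orthogonal to $\ker\cL$ in the unweighted space $L^2(\Sone)$, then
\begin{equation}\label{eq:coercive}
\|u-g\|_{H^2}\le C\|G(u)-G(g)\| .
\end{equation}
\end{lemma}

\begin{proof}
Take $\varepsilon_1<\frac12\min h$ and let $w=u-g$. Taylor's formula for $x^{-q}$ gives
\[
F(u)\le F(g)+\fint G(g)w+\tfrac12A(w)+C\|w\|^2 .
\]
Since $A(w)\le\|w\|^2$, we have \eqref{eq:taylor}. Next, the operator $Nw=w''+w+\frac1\alpha h^{-1-1/\alpha}w$ is elliptic and self-adjoint on $L^2(\Sone)$, and $\cL=\alpha h^{1+1/\alpha}N$. Hence $\|w\|_{H^2}\le C\|Nw\|$ for $w\perp\ker\cL$. On the other hand, the mean value theorem gives
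\[
|G(u)-G(g)-Nw|\le C\varepsilon_1|w| .
\]
This proves \eqref{eq:lip}, and also \eqref{eq:coercive} once $\varepsilon_1$ is small.
\end{proof}

\subsection{Non-resonant shrinkers}
Here the kernel can be removed by a rotation.

\begin{proof}[Proof of Proposition \ref{prop:gradient} for non-resonant $h$]
Choose $s$ so that $\tilde u=u(\cdot+s)$ minimizes $\|\tilde u-h\|$. Differentiating in $s$ gives $\fint\tilde uh'=0$. Since also $\fint hh'=0$, Proposition \ref{prop:kernel} shows that $\tilde u-h\perp\ker\cL$. Moreover, $\|\tilde u-h\|\le\varepsilon$, and $\tilde u-h$ is Lipschitz with constant at most $2\max|h'|+\varepsilon$. Thus $|\tilde u-h|\le\varepsilon_1$ if $\varepsilon$ is small. Applying \eqref{eq:taylor} and \eqref{eq:coercive} to $\tilde u$ and $g=h$, we obtain
\[
F(\tilde u)-F(h)\le C\|\tilde u-h\|^2\le C\|G(\tilde u)\|^2 .
\]
Both $F$ and $\|G\|$ are invariant under rotations, so the claim follows.
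\end{proof}

\subsection{Resonant circles}
In this subsection, $\alpha=\frac1{k^2-1}$ with $k\ge3$, and $h\equiv1$. We begin with a sharp inequality for symmetric functions.

\begin{lemma}[symmetric functions]\label{lem:sym}
Every positive $\frac{2\pi}k$-periodic function $g\in H^1(\Sone)$ satisfies $A(g)B(g)^{2/q}\le1$.
\end{lemma}

\begin{proof}
The left side is invariant under scaling. So we maximize $A(g)$ among positive $\frac{2\pi}k$-periodic functions with $B(g)=1$. Since $g\equiv1$ is admissible, we may restrict to functions with $A(g)\ge1$. They satisfy $\|g'\|\le\|g\|$ and $\|g\|\ge1$. Also, $B(g)=1$ forces $m:=\min g\le1$. The function $g-m$ vanishes at $k$ equally spaced points, so Wirtinger's inequality on the arcs between them gives
\[
\|g\|-m\le\|g-m\|\le\tfrac2k\|g'\|\le\tfrac23\|g\| .
\]
Therefore $1\le\|g\|\le3m\le3$.

Thus a maximizing sequence is bounded in $H^1$ and bounded below by $\frac13$. A subsequence converges uniformly and weakly in $H^1$. Along it $B$ is continuous and $A$ is upper semicontinuous, so the limit $g$ is a maximizer. Its Euler-Lagrange equation is
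\[
g''+g=A(g)\,g^{-1/\alpha}.
\]
Hence $A(g)^{-\alpha/(1+\alpha)}g$ is a shrinker with period $2\pi/k$. Since $k=\sqrt{1+1/\alpha}$, Theorem \ref{thm:andrews} says that it is constant. So $g\equiv1$, and the maximum is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradient} for resonant $h$]
Let $u_j=u(\cdot+2\pi j/k)$ and $g=\frac1k\sum_{j=1}^ku_j$. Then $g$ is $\frac{2\pi}k$-periodic, and $g$ and all $u_j$ are $\varepsilon$-close to $1$ in $C^2$. Each $u-u_j$ is orthogonal to $\cos k\theta$ and $\sin k\theta$. Hence \eqref{eq:coercive} gives
\[
\|u-u_j\|_{H^2}\le C\|G(u)-G(u_j)\|\le2C\|G(u)\| .
\]
Averaging over $j$, we get $\|u-g\|_{H^2}\le C\|G(u)\|$. By \eqref{eq:lip} and \eqref{eq:taylor}, it follows that
\begin{equation}\label{eq:reduce}
\|G(g)\|\le C\|G(u)\|,\qquad F(u)\le F(g)+C\|G(u)\|^2 .
\end{equation}

It remains to estimate $F(g)$. For small $\varepsilon$, the numbers $A=A(g)$ and $B=B(g)$ lie in $[\frac12,2]$. Put $\lambda=\frac q{q+2}$. Taylor's formula for $x^\lambda$ at $x=1$, evaluated at $x=A/B$, yields
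\[
\frac{F(g)}{F(1)}=\lambda A+(1-\lambda)B\le A^\lambda B^{1-\lambda}+C(A-B)^2 .
\]
By Lemma \ref{lem:sym}, $A^\lambda B^{1-\lambda}=(AB^{2/q})^\lambda\le1$. Integration by parts gives $A-B=\fint g\,G(g)$. Therefore $F(g)\le F(1)+C\|G(g)\|^2$, and \eqref{eq:reduce} completes the proof.
\end{proof}

\subsection{Exponential decay}
We return to the rescaled flow $u(\theta,\tau)$.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $E(\tau)=F(u(\cdot,\tau))-F_\infty\ge0$. We claim that $E\le C\|G(u)\|^2$ for all sufficiently negative $\tau$. Otherwise there are $\tau_i\to-\infty$ with $E(\tau_i)>i\|G(u(\cdot,\tau_i))\|^2$. By Theorem \ref{thm:compact}, a subsequence of $u(\cdot,\tau_i)$ converges smoothly to a shrinker $h$ with $F(h)=F_\infty$, which contradicts Proposition \ref{prop:gradient}.

The claim and \eqref{eq:diss} give $\frac{d}{d\tau}E\ge2\delta E$ for some $\delta>0$ and all sufficiently negative $\tau$. Hence $E(\tau)\le Ce^{2\delta\tau}$. Using \eqref{eq:diss} again,
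\[
\int_{\tau-1}^\tau\|u_\tau(\cdot,s)\|\,ds\le C\Big(\int_{\tau-1}^\tau\|G(u(\cdot,s))\|^2ds\Big)^{1/2}\le CE(\tau)^{1/2}\le Ce^{\delta\tau}.
\]
Summing over unit intervals, we see that $u(\cdot,\tau)$ has a limit $h$ in $L^2$, with $\|u(\cdot,\tau)-h\|\le Ce^{\delta\tau}$. By Theorem \ref{thm:compact}, $h$ is a shrinker and the convergence is smooth.
\end{proof}

\section{Classification of ancient solutions}\label{sec:class}

\subsection{The families of ancient flows}
Fix a shrinker $h$. Let $\mathcal H_+$ be the span of the eigenfunctions of $\cL$ with positive eigenvalues, and let $P_+$ be the $(\cdot,\cdot)_h$-orthogonal projection onto $\mathcal H_+$. We write $I=\dim\mathcal H_+$ for the Morse index, and $\mu_0$ for the least positive eigenvalue. Since $\cL\cos\theta=\cos\theta$, we have $\mu_0\le1$.

The following statement is contained in \cite[Theorem 1.3]{CS1}. The bound $\mu<1$ holds because only the first three eigenvalues, with eigenfunctions $h,\cos\theta,\sin\theta$, are at least $1$ \cite[Proposition 2.2 and Lemma 2.3]{CS1}. (The eigenvalues in \cite{CS1} are those of $-\cL$.)

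\begin{proposition}[Choi-Sun \cite{CS1}]\label{prop:family}
There are solutions $u_a$ of \eqref{eq:u} on $\Sone\times(-\infty,-1]$, indexed by $a$ in a ball about $0\in\R^{I-3}$, with the following properties.
\begin{enumerate}
\item[(i)] We have $u_0=h$, and $a\mapsto u_a$ is continuous into $C^{2,\beta}(\Sone\times(-\infty,-1])$ for some $\beta\in(0,1)$.
\item[(ii)] If $a\ne\tilde a$, then there is an eigenfunction $\varphi\neq0$ of $\cL$ with eigenvalue $\mu\in(0,1)$ such that $e^{-\mu\tau}(u_a-u_{\tilde a})\to\varphi$ in $L^2(\Sone)$ as $\tau\to-\infty$.
\end{enumerate}
\end{proposition}

Let $U_a$ correspond to $u_a$ under \eqref{eq:rescale}. The flows with support functions $U_a$ are the flows of Theorem \ref{thm:existence}. The numbers of parameters stated there come from the values $I=2m-1$ for the $m$-fold symmetric shrinker and $I=2k-1$ for the circle \cite[Theorem 1.2]{CS1}, where for the circle one more parameter is accounted for by rotations.

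\subsection{Difference of two solutions}
Near $h$, an exponentially decaying solution is determined by its unstable projection at a single time.

\begin{lemma}[uniqueness]\label{lem:unique}
Given $0<\gamma<\mu_0$, there is $\varepsilon>0$ with the following property. Let $u^1,u^2$ be solutions of \eqref{eq:u} on $\Sone\times(-\infty,T]$ such that $\|u^i(\cdot,\tau)-h\|_{C^2}\le\varepsilon$ for all $\tau\le T$, and $\|u^1-u^2\|=o(e^{2\gamma\tau})$ as $\tau\to-\infty$. If $P_+(u^1-u^2)=0$ at $\tau=T$, then $u^1\equiv u^2$.
\end{lemma}

\begin{proof}
Put $w=e^{-\gamma\tau}(u^1-u^2)$ and $K=\cL-\gamma$. We subtract the two equations and use the mean value theorem together with $h''+h=h^{-1/\alpha}$. This gives
\[
w_\tau=Kw+\eta\,(w''+w),\qquad|\eta|\le C\varepsilon .
\]
Since $\gamma$ is not an eigenvalue, we have $\|w\|_{H^2}\le C\|Kw\|_h$. Therefore, for small $\varepsilon$, the quantity $Q=(w,Kw)_h$ satisfies
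\[
\tfrac d{d\tau}Q=2(w_\tau,Kw)_h\ge2(1-C\varepsilon)\|Kw\|_h^2\ge\|Kw\|_h^2 .
\]
The $C^2$ bound gives $|Q|\le Ce^{-2\gamma\tau}\|u^1-u^2\|$, which tends to $0$ as $\tau\to-\infty$. On the other hand, $Q(T)\le0$, because $w(\cdot,T)$ involves only eigenfunctions of $\cL$ with non-positive eigenvalues. Hence $\int_{-\infty}^T\|Kw\|_h^2\,d\tau\le0$, and $w\equiv0$.
\end{proof}

\subsection{Classification}
We now combine Theorem \ref{thm:fast} with Lemma \ref{lem:unique}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be the rescaling of the given flow, and let $h,\delta$ be as in Theorem \ref{thm:fast}. After a rotation, $h$ is one of the shrinkers for which the family $u_a$ is constructed in \cite{CS1}. Fix $\gamma>0$ with $2\gamma<\min\{\delta,\mu_0\}$, and take $\varepsilon$ from Lemma \ref{lem:unique}.

We first enlarge the family by translations in space and time. For $\xi=(a,s,z)\in\R^{I-3}\times\R\times\R^2=\R^I$, let $v_\xi$ be the rescaling \eqref{eq:rescale} of $U_a(\theta,t-s)+z\cdot\nu(\theta)$. Explicitly,
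\begin{equation}\label{eq:vxi}
\begin{gathered}
v_\xi(\theta,\tau)=\sigma\,u_a(\theta,\tau-\log\sigma)+e^\tau z\cdot\nu(\theta),\\
\sigma=\big(1+(1+\alpha)s\,e^{(1+\alpha)\tau}\big)^{\frac1{1+\alpha}} .
\end{gathered}
\end{equation}
By (i), there is a small open ball $D\subset\R^I$ about $0$ such that, for $\xi\in D$, the function $v_\xi$ solves \eqref{eq:u} and satisfies $\|v_\xi(\cdot,\tau)-h\|_{C^2}\le\varepsilon$ for $\tau\le-2$. Also, $\partial_\tau u_a$ is bounded by (i) and \eqref{eq:u}, so \eqref{eq:vxi} gives
\begin{equation}\label{eq:close}
v_\xi-u_a=O(e^\tau)\qquad\text{as }\tau\to-\infty .
\end{equation}
Together with (ii) for $\tilde a=0$, this shows that $\|v_\xi-h\|=O(e^{\mu_0\tau})$.

We claim that the continuous map
\[
\Phi:D\to\mathcal H_+,\qquad\Phi(\xi)=P_+\big(v_\xi(\cdot,-2)-h\big),
\]
is injective. Suppose that $\Phi(\xi)=\Phi(\tilde\xi)$, where $\tilde\xi=(\tilde a,\tilde s,\tilde z)$. Then $v_\xi\equiv v_{\tilde\xi}$ by Lemma \ref{lem:unique}. So $u_a-u_{\tilde a}=O(e^\tau)$ by \eqref{eq:close}, and (ii) forces $a=\tilde a$. Consequently,
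\[
U_a(\theta,t-s)+z\cdot\nu(\theta)=U_a(\theta,t-\tilde s)+\tilde z\cdot\nu(\theta)
\]
for all sufficiently negative $t$. Since $\fint\nu=0$ and $\fint U_a$ is strictly decreasing in $t$, averaging over $\theta$ gives $s=\tilde s$. Then $z=\tilde z$, and the claim is proved.

As $\dim\mathcal H_+=I$, invariance of domain shows that $\Phi(D)$ is a neighborhood of $\Phi(0)=0$. By Theorem \ref{thm:fast}, we can therefore choose $\tau_0$ so negative that $\hat u(\theta,\tau)=u(\theta,\tau+\tau_0)$ is $\varepsilon$-close to $h$ in $C^2$ for all $\tau\le-2$, and
\[
P_+\big(\hat u(\cdot,-2)-h\big)=\Phi(\xi)\qquad\text{for some }\xi=(a,s,z)\in D .
\]
Moreover, $\|\hat u-v_\xi\|=o(e^{2\gamma\tau})$ by the choice of $\gamma$. Lemma \ref{lem:unique} yields $\hat u\equiv v_\xi$ for $\tau\le-2$.

Thus the parabolic dilation of $\Gamma_t$ by the factor $e^{\tau_0}$ has support function $U_a(\theta,t-s)+z\cdot\nu(\theta)$ for all sufficiently negative $t$. By the comparison principle, the two flows agree for as long as they exist.
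\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AS} D. Adams and L. Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. 37 (1988), 225--254.

\bibitem{A94} B. Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. 217 (1994), 179--197.

\bibitem{A97} B. Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Internat. Math. Res. Notices 1997, no. 20, 1001--1031.

\bibitem{A98} B. Andrews, \emph{Evolving convex curves}, Calc. Var. Partial Differential Equations 7 (1998), 315--371.

\bibitem{A03} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. 16 (2003), 443--459.

\bibitem{AGN} B. Andrews, P. Guan and L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. 299 (2016), 174--201.

\bibitem{Bourni} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei and V.-M. Wheeler, \emph{Ancient solutions for flow by powers of the curvature in $\R^2$}, arXiv:2005.07642.

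\bibitem{Chen} S. Chen, \emph{Classifying convex compact ancient solutions to the affine curve shortening flow}, J. Geom. Anal. 25 (2015), 1075--1079.

\bibitem{CH} B. Choi and P.-K. Hung, \emph{Thom's gradient conjecture for nonlinear evolution equations}, arXiv:2405.17510.

\bibitem{CM} K. Choi and C. Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, Amer. J. Math. 144 (2022), 541--573.

\bibitem{CS1} K. Choi and L. Sun, \emph{Ancient finite entropy flows by powers of curvature in $\R^2$}, Nonlinear Anal. 216 (2022), 112673. Statement numbers refer to arXiv:2011.02639.

\bibitem{CS2} K. Choi and L. Sun, \emph{Classification of ancient flows by sub-affine-critical powers of curvature in $\R^2$}, arXiv:2012.01727.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

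\bibitem{DHS} P. Daskalopoulos, R. Hamilton and N. Sesum, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. 84 (2010), 455--464.

\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, \emph{Magnetic rings}, arXiv:1801.03810.

\bibitem{Huang} J. Huang, \emph{Ancient mean curvature flows with integrable distance to a minimal hypersurface}, arXiv:2612.29108.

\bibitem{Lunardi} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, Basel, 1995.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) 118 (1983), 525--571.

\end{thebibliography}

\end{document}
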